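\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}

\title{Plurigenera and the Kodaira dimension of the Albanese image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety with $P_m(X)>0$ for some $m\ge2$, and let $k$ be the Kodaira dimension of its Albanese image. We prove that $k\le\lfloor\log_mP_m(X)\rfloor$. Theta divisors give equality for all $m$ and $k$. The case $P_m(X)=1$ is the theorem of Chen and Hacon that the Albanese map is then surjective. When the Albanese image has canonical singularities we obtain the exact bound $P_m(X)\ge m^{k+1}-(m-1)^{k+1}$.
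\end{abstract}

\maketitle

\section*{Introduction}

This paper asks how much of the Albanese image of a smooth complex projective variety $X$ is controlled by a single plurigenus. Our tools are \'etale covers, reduction modulo $p$, and inequalities of Brunn--Minkowski type for linear series.

Let $A$ be the quotient of $\Alb(X)$ by the connected stabilizer of $\alb_X(X)$, let $Z\subset A$ be the image of $X$, and let $Y\to Z$ be a desingularization. By Ueno's theorem \cite[10.9]{U}, $Y$ is of general type and has dimension
$$k:=\kappa(\alb_X(X)).$$
The Albanese map is surjective exactly when $k=0$. We put $\chi:=\chi(Y,\omega_Y)$, which is a positive integer by \cite[Theorem 3]{EL}.

Kawamata \cite{Ka} proved that $\kappa(X)=0$ implies $k=0$. Koll\'ar \cite{Ko} gave effective versions of this, and they were sharpened as follows.

\begin{known}[Chen--Hacon \cite{CH}]
If $P_m(X)=1$ for some $m\ge2$, then $k=0$.
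\end{known}

Hacon and Pardini \cite{HP1} relaxed the hypothesis to $0<P_m(X)\le2m-3$. The strongest earlier statement known to us is the next one.

\begin{known}[Jiang {\cite[\S2]{J}}]
If $m\ge 2$, $P_m(X)>0$ and $k>0$, then $P_m(X)\ge2m-1$ and $P_m(X)\ge\binom{k+m-1}{m-1}$.
\end{known}

The first bound is optimal for $k=1$. The second is polynomial in $k$, and reads $P_2(X)\ge k+1$ for $m=2$. We show that the true growth is exponential, with base $m$.

\begin{theorem}\label{A}
If $m\ge2$, $P_m(X)>0$ and $k>0$, then
\begin{enumerate}
\item $P_m(X)\ge(2\chi)^{1-1/m}\,m^k$;
\item $P_m(X)\ge(m-1)^k\vol(Y)/k!$.
\end{enumerate}
\end{theorem}

Since $2^{1-1/m}m>2m-2$, part (1) contains the surjectivity criteria above. A smooth theta divisor $\Theta$ of dimension $k$ has
$$m^k<P_m(\Theta)=m^{k+1}-(m-1)^{k+1}<m^{k+1}.$$
So the following bound is attained for every $m$ and $k$.

\begin{corollary}\label{B}
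If $m\ge2$ and $P_m(X)>0$, then
$$\kappa(\alb_X(X))\le\lfloor\log_mP_m(X)\rfloor .$$
Moreover, for fixed $m$ and $M$, the varieties $Z$ arising from all $X$, of any dimension, with $0<P_m(X)\le M$ are birationally bounded.
\end{corollary}

It is natural to expect that theta divisors give the exact minimum of $P_m(X)$. We prove this under a condition on the image alone.

\begin{theorem}\label{C}
Let $m\ge2$ and $P_m(X)>0$. Then
$$P_m(X)\ge m^{k+1}-(m-1)^{k+1}$$
in each of the following cases:
\begin{enumerate}
\item $\alb_X(X)$ has canonical singularities (for instance, it is smooth);
\item $m=2$, and $\alb_X(X)$ is normal, or $A$ is simple, or $\chi\ne1$;
\item $k\le2$.
\end{enumerate}
\end{theorem}

We have not proved the exact bound for arbitrary singularities. The hypotheses enter in Proposition \ref{tail} and in the classification of the images with $\chi=1$.

Koll\'ar, Hacon--Pardini and Jiang all transfer pluricanonical forms from $Y$ to $X$ by weak positivity, and so do we. Jiang finds a section of $mK_X-(m-1)K_Y+\alpha$ for \emph{some} $\alpha\in\Pic^0(X)$. We need sections for \emph{every} $\alpha\in\Pic^0(A)$, and we construct them in \S2 by expanding $p$-th powers in a direction normal to $Z$. They are then multiplied by canonical forms on large \'etale covers.

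The covers are those of Pardini \cite{Pa}, as developed in \cite{Ba,BPS,JP}. Counting dimensions by valuations is the method of Okounkov bodies \cite{KK}. The use of Frobenius powers is in the spirit of Hilbert--Kunz theory. For surfaces, a related extremal property of divisors in abelian threefolds is proved in \cite{S}; we do not use it.

\setcounter{section}{-1}
\section{Conventions and Notations}

(0.1) We fix $X$ and $m\ge2$ with $P_m(X)>0$ and $k>0$. We write $n=m-1$ and $g=k+1$.

(0.2) For vector subspaces $E,E'$ of a field, $EE'$ is the span of the products and $E^r=E\cdots E$. In characteristic $p$ we put $E^{[p]}=\{u^p:u\in E\}$.

(0.3) To \emph{reduce modulo $p$} a finite set of data, we spread it out over a finitely generated subring of $\CC$ and restrict to a geometric closed point of a small open subset of the spectrum. The prime $p$ can be taken arbitrarily large.

(0.4) We use the Brunn--Minkowski inequality $|S+S'|^{1/r}\ge|S|^{1/r}+|S'|^{1/r}$ for non-empty finite unions of cubes in $\RR^r$. We also use the Pr\'ekopa--Leindler inequality, in this form: if non-negative measurable functions on $\RR^r$ satisfy $\varphi(a+nb)\ge\varphi_1(a)^{1/m}\varphi_2(b)^{n/m}$ for all $a,b$, then
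$$\int\varphi\ge m^r\Big(\int\varphi_1\Big)^{1/m}\Big(\int\varphi_2\Big)^{n/m}.$$

\section{Preliminaries}

\subsection{\'Etale covers}
After blowing up we have a morphism $f:X\to Y$. By flattening \cite[Lemma 7.3]{V}, we may assume that every divisor of $X$ whose image in $Y$ has codimension at least $2$ is exceptional over the original model of $X$. The non-zero reflexive sheaf
$$\FF:=(f_*\omega_X^{m})^{**}\ot\omega_Y^{-n}$$
then satisfies $h^0(\FF\ot\omega_Y^n)=P_m(X)$.

For a coherent sheaf $\MM$ on $Y$, let $h^0_a(\MM)$ be the minimum of $h^0(\MM\ot\alpha)$ over $\alpha\in\Pic^0(A)$. Generic vanishing gives $h^0_a(\omega_Y)=\chi$. All our lower bounds will be proved for
$$P:=h^0_a(\FF\ot\omega_Y^n)\le P_m(X).$$

A general fiber of $f$ maps onto a coset of $\ker(\Alb(X)\to A)$, so $A=\Alb(Y)$. A subscript $d$ denotes base change by the multiplication $d:A\to A$, whose degree is $N:=d^{2\dim A}$. The varieties $X_d,Y_d,Z_d$ are irreducible, because $H_1(X,\ZZ)\to H_1(A,\ZZ)$ is onto.

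Fix a symmetric very ample divisor $H$ on $A$, and use the same letter for its pull-back by $Y_d\to Z_d\subset A$. Thus $d^2H$ is the pull-back of a fixed divisor class on $Y$.

\begin{lemma}\label{cont}
For a coherent sheaf $\MM$ on $Y$ and a fixed $c>0$,
$$N\,h^0_a(\MM)\le h^0(\MM_d),\qquad h^0(\MM_d(cH))\le N\,(h^0_a(\MM)+o(1))\quad(d\to\infty).$$
\end{lemma}

\begin{proof}
This is a form of the continuity theorem of \cite{BPS,JP}. Push $\MM$ forward to $A$. We have $h^0(\MM_d)=\sum_{\alpha^d=\OO}h^0(\MM\ot\alpha)$, and a proper closed subset of $\Pic^0(A)$ contains $o(N)$ of these $\alpha$.

It remains to bound $h^0(\MM_d(cH)|_D)$ for general $D\in|cH|$. Filter $\MM$ so that each quotient embeds in some $\OO_W(bH)$, with $W$ integral of dimension $w$ and $b>0$. The scheme $W_d\cap D$ is empty, or reduced of dimension $w-1$ and degree $O(Nd^{-2w})$. Hence $h^0(W_d\cap D,(bd^2+c)H)=O(Nd^{-2})$.
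\end{proof}

\subsection{Spaces of rational functions}
Fix $d$ and let $\KK=\CC(Y_d)$. Take $H$ general in its linear system, with equation $s_\infty$, and put
$$T=\{s/s_\infty:s\in H^0(A,H)\}\subset\KK .$$
Choose general $x_0,\dots,x_k\in T$, and let $\omega_0=dx_1\wedge\dots\wedge dx_k$ and
$$V=H^0(Y_d,\omega_{Y_d})/\omega_0\subset\KK.$$

Some $\KK$-linear form on the generic stalk of $\FF_d$ is injective on $H^0(\FF_d)$. Indeed, the coordinates of the sections lie in a finite dimensional space $E\subset\KK$, and there are $\phi_i\in\KK^*$ such that the sum $\sum\phi_iE$ is direct. Let $U\subset\KK$ be the image of $H^0(\FF_d)$ under such a form, and put $\Pi=UV^nT^{4ng}$. By Lemma \ref{cont},
\begin{equation}\label{dims}
\dim U\ge N h^0_a(\FF),\qquad\dim V\ge N\chi,\qquad\dim\Pi\le N(P+o(1)).
\end{equation}
These dimensions are unchanged if $V$ or $T$ is multiplied by a non-zero function.

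Let $t_1,\dots,t_r$ be regular parameters of a regular local ring with fraction field $\KK$. Successive orders of vanishing define a valuation $\nu$ with values in $\ZZ^r$, ordered lexicographically. For a finite dimensional $E\subset\KK$ and $J\in\ZZ^r$, let $E_J$ be the space of residues of the functions $u/t^J$, where $u\in E$ and $\nu(u)\ge J$. Then
$$\sum_J\dim E_J=\dim E,\qquad E_JE'_{J'}\subset(EE')_{J+J'}.$$
If the $t_i$ lie in $T$, then also
\begin{equation}\label{cube}
E_J\subset(ET^{nr})_{J+I}\qquad\text{for }I\in\{0,\dots,n\}^r.
\end{equation}
This lets us replace lattice points by unit cubes, because the sum of $m$ copies of $[0,1)^r$ is $\{0,\dots,n\}^r+[0,1)^r$.

\subsection{Three inequalities}
The first is proved by Castelnuovo's argument.

\begin{lemma}\label{cast}
Let $C$ be a smooth projective curve, and let $E,W\subset\CC(C)$ have dimensions $a,b>0$. Assume that $W$ defines a special linear series which maps $C$ birationally onto its image. Then
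$$\dim EW\ge a+b+\min(a,b)-3.$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the moving part of the divisor of a general $w\in W$. Clifford's theorem gives $\deg\Gamma\ge2b-2$. The monodromy of $\Gamma$ is the symmetric group \cite[Ch.~III]{ACGH}. So for $r\le b-1$ the family of $r$-tuples of distinct points of $\Gamma$ is irreducible, and it dominates $C^r$.

Thus any $b-1$ points of $\Gamma$ impose independent conditions on $W$, and any $r=\min(a,b-1)$ points impose independent conditions on $E$. It follows that $\Gamma$ imposes at least $r+b-2$ conditions on $EW$. The subspace $Ew$, of dimension $a$, vanishes on $\Gamma$.
\end{proof}

The second is the linear analogue of Kneser's theorem.

\begin{lemma}[Hou--Leung--Xiang \cite{HLX}]\label{kneser}
Let $\Lambda\subset\Lambda'$ be a finite separable field extension, and let $E,E'\subset\Lambda'$ be non-zero $\Lambda$-subspaces. Let $\Lambda''$ be the subfield $\{\lambda:\lambda EE'\subset EE'\}$. Then $\dim EE'\ge\dim E+\dim E'-[\Lambda'':\Lambda]$.
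\end{lemma}

The third is a Brunn--Minkowski inequality for sums truncated to a slab.

\begin{lemma}\label{slab}
Let $u,w\ge0$ be non-increasing step functions on $[0,1)$, with $\int_0^1u^k\ge1$. Let $v$ be a positive, continuous, non-increasing function on $[0,b)$ such that
$$\int_0^tv^k\ge b^g-(b-t)^g\qquad(0\le t<b).$$
Assume that $w(s+t)\ge u(s)+v(t)$ whenever $u(s)>0$, $t<b$ and $s+t<1$. Then
$$\int_0^1w^k\ge(b+1)^g-b^g.$$
\end{lemma}

\begin{proof}
Put $D(s)=\int_0^su^k-1+(1-s)^g$. Then $D(0)=0\le D(1)$, and the zeros of $D$ cut $[0,1]$ into finitely many intervals $[s_1,s_2]$. It suffices to show on each of them that
\begin{equation}\label{piece}
\int_{s_1}^{s_2}w^k\ge(b+1-s_1)^g-(b+1-s_2)^g.
\end{equation}

Suppose that $D\ge0$ on the interval. We use the parametrization of Henstock and Macbeath. Put
$$\lambda=1-s_1,\qquad\theta=\frac{s_2-s_1}{\lambda+b},\qquad r_0=1-(1-\theta)^g.$$
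For $0\le r<r_0$, define $s(r)$ and $t(r)$ by $\int_{s_1}^{s(r)}u^k=\lambda^gr$ and $\int_0^{t(r)}v^k=b^gr$. The assumptions give $s(r)<s_1+\lambda\theta$ and $t(r)<b\theta$, so $s(r)+t(r)<s_2$. Evaluate $u$ at $s(r)$ and $v$ at $t(r)$. By H\"older's inequality,
$$\int_{s_1}^{s_2}w^k\ge\int_0^{r_0}(u+v)^k\Big(\frac{\lambda^g}{u^k}+\frac{b^g}{v^k}\Big)dr\ge(\lambda+b)^gr_0,$$
which is \eqref{piece}.

Otherwise $D<0$ inside the interval and $D=0$ at both ends. Then $u>0$ inside it. Since $v(0)^k\ge gb^k$, we have $w^k\ge\phi(u^k)$ there, where $\phi(y)=(y^{1/k}+g^{1/k}b)^k$ is concave. The function $\phi'(u^k)$ is non-decreasing in $s$, so
$$\int_{s_1}^{s_2}\big(\phi(u^k)-\phi(g(1-s)^k)\big)\ge\int_{s_1}^{s_2}\phi'(u^k)D'=-\int_{s_1}^{s_2}D\,d\phi'(u^k)\ge0.$$
As $\phi(g(1-s)^k)=g(b+1-s)^k$, this is again \eqref{piece}.
\end{proof}

\section{Frobenius Expansions and a Non-vanishing Theorem}

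Fix $d$ and reduce the data of \S1.2 modulo $p$, keeping the notation. We always let $p\to\infty$ first and $d\to\infty$ afterwards. The functions $x_1,\dots,x_k$ form a $p$-basis of $\KK$. Put
$$\gamma_0=1,\qquad\gamma_i=\partial x_0/\partial x_i\quad(1\le i\le k),\qquad G=\langle\gamma_0,\dots,\gamma_k\rangle.$$

In the ring $R=\KK[\epsilon]/(\epsilon^p)$, let $\xi_0=x_0+\epsilon$ and $\xi_i=x_i$ for $i\ge1$. Then $\xi_i^p=x_i^p$, and the monomials $\xi^I$ with $I\in\{0,\dots,p-1\}^g$ form a basis of $R$ over $\KK^{[p]}$. For a finite dimensional $E\subset\KK$ and $0\le j<p$, define
$$\widetilde E=\bigoplus_IE^{[p]}\xi^I,\qquad E_{(j)}=\{u\in\KK:\ u\epsilon^j\in\widetilde E+\epsilon^{j+1}R\}.$$

\begin{lemma}\label{frob}
The spaces $E_{(j)}$ have the following properties.
\begin{enumerate}
\item $\sum_j\dim E_{(j)}=p^g\dim E$.
\item $G\,E_{(j)}\subset E_{(j-1)}$ for $j\ge1$. In particular the $E_{(j)}$ decrease.
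\item $E_{(0)}\subset E^{[p]}T^{gp}$. Hence $\dim E_{(0)}=O(p^k)$ if $E$ is the reduction of a fixed space.
\item If $j=j_0+\dots+j_n<p$ and $0\le i_1,\dots,i_k\le n$, then
$$x_1^{i_1}\cdots x_k^{i_k}\,U_{(j_0)}V_{(j_1)}\cdots V_{(j_n)}\subset\Pi_{(j)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The $E_{(j)}$ are the graded pieces of $\widetilde E$ for the $\epsilon$-adic filtration. This gives (1) and (3).

The derivations $\partial/\partial\epsilon$ and $\partial/\partial x_i-\gamma_i\,\partial/\partial\epsilon$ are the partial derivatives in $\xi_0,\dots,\xi_k$, so they preserve $\widetilde E$. They send $u\epsilon^j+\cdots$ to $\pm j\gamma_iu\,\epsilon^{j-1}+\cdots$. This proves (2).

In a product of $x_1^{i_1}\cdots x_k^{i_k}$ with $m$ basis monomials, each $\xi_i$ has exponent less than $mp$. So the product is a basis monomial times the $p$-th power of an element of $T^{ng}$. This proves (4).
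\end{proof}

\begin{proposition}\label{seed}
We have $h^0_a(\FF)\ge1$ and $P\ge n^k\vol(Y)/k!$.
\end{proposition}

\begin{proof}
Steps 1 and 2 take place over $\CC$.

\smallskip\noindent\textbf{Step 1.} \emph{The map $(\gamma_1,\dots,\gamma_k):Y_d\dashrightarrow\mathbb A^k$ is dominant, of degree $\delta\ge N$.}

A general fiber is the set of critical points of the general element $x_0-\sum c_ix_i$ of $T$ on the smooth part of $Z_d\setminus H$. Let $\widehat\Omega$ be the tautological rank $k$ quotient of $\Omega^1_A$ on a resolution of the Nash blow-up of $Z$. The bundle of $1$-jets of $H$ along $Z_d$ is an extension of $H$ by $\widehat\Omega_d\ot H$, and it is generated by $H^0(A,H)$. The critical points are the points where two general sections have dependent jets. Since $\widehat\Omega$ is globally generated,
$$\delta=c_k\big((\widehat\Omega_d\oplus\OO)\ot H\big)\ge c_k(\widehat\Omega_d)=Nc_k(\widehat\Omega).$$

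The number $c_k(\widehat\Omega)$ is the degree of the projection of the conormal variety of $Z$ to $H^0(\Omega_A^1)$. It is positive by \cite{W}; we recall the reason. The conormal variety is Lagrangian, so a general fiber of the projection has constant tangent space, namely the annihilator of the tangent space of the image. Its components are therefore translates of an abelian subvariety, which by countability does not move. This subvariety stabilizes $Z$, so it is zero.

\smallskip\noindent\textbf{Step 2.} \emph{There are a smooth projective variety $X'$, a surjection $h:X'\to Y_d$, and a non-zero map $h_*\omega_{X'}\to\FF_d(nH)$.}

We use Viehweg's covering construction. Let $L=\omega_{X_d/Y_d}\ot f_d^*H$, and let $Y^\circ\subset Y_d$ be the open set where $f_{d*}L^m$ is locally free. Let $s\ne0$ be a section of $L^m$ on the generic fiber.

The sheaf $f_{d*}\omega_{X_d/Y_d}^m$ is weakly positive \cite[Theorem III]{V}, and $H$ is big. So $S^r(f_{d*}L^m)$ is generically generated by its sections over $Y^\circ$, for some $r>0$. These sections give a linear subsystem of $|L^{mr}|$ over $Y^\circ$, whose base ideal contains $s^r$ along the generic fiber. Let $\sigma$ be a general member. By Bertini's theorem on a log resolution of the base ideal, $|s|^2/|\sigma|^{2n/(mr)}$ is integrable on a general fiber.

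Let $X'\to X_d$ be a smooth projective model of a component of the cover $\rho^{mr}=\sigma$. The rule $\eta\mapsto\operatorname{Tr}(\rho^n\eta)$ defines the required map over $Y^\circ$, and it extends to $Y_d$ because $\FF_d$ is reflexive. It is non-zero because $s/\rho^n$ is a square integrable, hence regular, top form on a general fiber of $h$.

\smallskip\noindent\textbf{Step 3.} \emph{There is a divisor $B$ on $Y_d$, independent of $p$, with the following property. Modulo $p$ there is an additive map $\tau:\OO(-B)\to\FF_d(nH)$, non-zero at the generic point, such that $\tau(\phi^pu)=\phi\,\tau(u)$.}

Let $l=\dim X'-k$, and consider the coherent sheaf $\HH=R^lh_*\Omega^\bullet_{X'/Y_d}$. Choose $B$ and finitely many sections which generate $\omega_{Y_d}\ot\HH(B)$. Their reductions modulo $p$ still generate at the generic point. The wedge product and the Cartier operator give maps of complexes
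$$h^{-1}\omega_{Y_d}\ot\Omega^\bullet_{X'/Y_d}[-k]\longrightarrow\Omega_{X'}^\bullet\longrightarrow\omega_{X'}[-k-l],$$
and hence a $p^{-1}$-linear map $\omega_{Y_d}\ot\HH\to h_*\omega_{X'}$.

This map is onto at the generic point. There it is the edge map $\HH\to F^*h_*\omega_{X'/Y_d}$ of the conjugate spectral sequence, where $F$ is Frobenius, followed by the Cartier operator of $Y_d$. The Cartier operator is onto. The Hodge and de Rham numbers of the generic fiber are the same as in characteristic $0$. So the conjugate spectral sequence degenerates for reasons of dimension \cite[\S2.3]{Kz}, and the edge map is onto as well.

Compose with the map of Step 2. Multiplication by one of the chosen sections now gives $\tau$.

\smallskip\noindent\textbf{Step 4.} \emph{Let $D$ be a fixed divisor on $Y_d$, let $c=n+g$, and let $W=H^0(pD-B)\subset\KK$, computed modulo $p$. Then}
\begin{equation}\label{lower}
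p^g\,h^0(\FF_d(D+cH))\ge\sum_{j=0}^{p-1}\dim(WG^j).
\end{equation}

Choose a $\KK$-linear form $\ell$ on the generic stalk of $\FF_d$ with $\ell\tau\ne0$, and let $E=\ell(H^0(\FF_d(D+cH)))$. Then $\ell\tau(wx^I)\in E$ for $w\in W$ and $I\in\{0,\dots,p-1\}^g$.

The $\KK^{[p]}$-linear forms on $\KK$ make up a one-dimensional $\KK$-vector space. So there is $\psi\in\KK^*$ such that, for all $u$, the element $(\ell\tau(u))^p$ is the coefficient of $(x_1\cdots x_k)^{p-1}$ in $\psi u$.

Let $I'=(p-1,\dots,p-1)-I$. The coefficient of $\xi^I$ in $\psi w\epsilon^{p-1}$ equals the coefficient of $(\xi_0\cdots\xi_k)^{p-1}$ in
$$\xi^{I'}\psi w\epsilon^{p-1}=x^{I'}\psi w\,(\xi_0-x_0)^{p-1}.$$
This coefficient is $(\ell\tau(wx^{I'}))^p\in E^{[p]}$. Hence $\psi W\subset E_{(p-1)}$, and \eqref{lower} follows from Lemma \ref{frob} (1) and (2).

\smallskip\noindent\textbf{Step 5.} \emph{Conclusion.}

The number $h^0(\FF_d(D+cH))$ is the same modulo $p$ as over $\CC$.

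First take $D=nK_{Y_d}$. The right side of \eqref{lower} is at least $p\dim W$. By semicontinuity, $\dim W\ge p^k(n^kN\vol(Y)/k!-o(1))$. Letting $p\to\infty$ and applying Lemma \ref{cont}, we get the second assertion.

Now take $D=H$. Since $H$ is big, some fixed $H^0(p_0H-B)$ contains a basis of $\KK$ over $\CC(\gamma_1,\dots,\gamma_k)$. This persists modulo $p$, so $\dim(WG^j)\ge\delta\binom{j+k}{k}$ for $p\ge p_0$. Thus
$$h^0(\FF_d((c+1)H))\ge\delta/g!\ge N/g!.$$
By Lemma \ref{cont}, the integer $h^0_a(\FF)$ is positive.
\end{proof}

The next estimate shows that for canonical forms the spaces $V_{(j)}$ shrink quickly.

\begin{proposition}\label{tail}
Assume that $Z$ has canonical singularities, and fix $0<t<1$. Then, as $d\to\infty$,
$$\limsup_{p\to\infty}\ p^{-g}\sum_{j>tp}\dim V_{(j)}\le N\Big((1-t)^g\,\frac{\vol(Y)}{g!}+o(1)\Big).$$
\end{proposition}

\begin{proof}
Write $K=K_{Z_d}$. It is effective. It is nef by the cone theorem, since $Z_d$ contains no rational curves. Hence $K^k=N\vol(Y)$.

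The forms $\omega_i=\gamma_i\omega_0=\pm\bigwedge_{l\ne i}dx_l$, for $0\le i\le k$, have no common divisor of zeros on $Z_d$. Indeed, on the smooth part of $Z_d\setminus H$ the $k+1$ general forms $dx_l$ generate $\Omega^1$ outside codimension $2$, and $\omega_0$ has a pole along $H$. This persists modulo $p$.

Let $v\in V_{(j)}$. By Lemma \ref{frob}, $v\gamma_i^j\in V^{[p]}T^{gp}$. So $v\,\omega_0^{p-j}\omega_i^j$ is a section of $pK+gpH$ for every $i$. Therefore
$$v\,\omega_0^{p-j}\in H^0\big(Z_d,(p-j)K+gpH\big).$$
Fix a rational $s\in(0,1)$, and an $r$ such that the ample divisor $D_s=r((1-s)K+gH)$ is Cartier. For $j\ge sp$ we obtain $\dim V_{(j)}\le h^0(\lceil p/r\rceil D_s)$. Serre vanishing for $D_s$ holds uniformly in the reductions, so
$$\dim V_{(j)}\le\frac{p^k}{k!}\big((1-s)K+gH\big)^k+O(p^{k-1})\qquad(j\ge sp).$$
By Riemann sums, the limit superior is at most $\frac1{k!}\int_t^1((1-s)K+gH)^kds$. Finally, $((1-s)K+gH)^k=N((1-s)^k\vol(Y)+O(d^{-2}))$.
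\end{proof}

\section{Proof of Theorems}

By Proposition \ref{seed} and \eqref{dims}, we now know that $\dim U\ge N$.

\begin{proof}[Proof of Theorem \ref{A}]
Part (2) is contained in Proposition \ref{seed}. We prove (1).

If $k=1$, then $f_*\omega_{X/Y}^m$ is a non-zero nef bundle. Riemann--Roch and the inequality of the means give
\begin{equation}\label{curve}
P\ge(2m-1)\chi\ge1+2n\chi\ge m(2\chi)^{n/m}.
\end{equation}

Let $k\ge2$. The general members of $|H|$ defined by $x_1,\dots,x_{k-1}$ cut out a smooth irreducible curve $C\subset Y_d$, which $T$ maps birationally onto its image. We use these parameters at the generic point of $C$. They give spaces $U_J,V_J,\Pi_J\subset\CC(C)$ for $J\in\ZZ^{k-1}$.

Suppose that $a=\dim U_J$ and $b=\dim V_{J'}$ are positive. The space $V_{J'}$ is a subseries of $(K_{Y_d}-|J'|H)|_C$, where $|J'|\ge0$ is the sum of the entries. Since $K_C=(K_{Y_d}+(k-1)H)|_C$, the series $V_{J'}\cdot T|_C$ is special and birational. Multiply $U_J$ by it $n$ times, using Lemma \ref{cast} each time. Every further multiplication by $T|_C$ raises the dimension by at least one. Hence
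$$\dim\big(U_JV_{J'}^n(T|_C)^{4n}\big)\ge\min\{a+2nb,\ 2a+(2n-1)b\}\ge m\,a^{1/m}(2b)^{n/m}.$$
The last step is the inequality of the means, together with $2(1-\frac1{2n})^n\ge1$.

By \eqref{cube}, the same lower bound holds for $\dim\Pi_{J+nJ'+I}$, for all $I\in\{0,\dots,n\}^{k-1}$. Apply the Pr\'ekopa--Leindler inequality to the functions
$$\tfrac1m\dim\Pi_{\lfloor y\rfloor},\qquad\dim U_{\lfloor y\rfloor},\qquad2\dim V_{\lfloor y\rfloor}\qquad(y\in\RR^{k-1}).$$
It gives $\dim\Pi\ge m^k(\dim U)^{1/m}(2\dim V)^{n/m}$. Divide by $N$ and let $d\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Theorem \ref{A} (1) gives $P_m(X)\ge m^k$, and this is trivial for $k=0$. If $P_m(X)\le M$, then Theorem \ref{A} bounds both $\dim Y$ and $\vol(Y)$. Varieties of general type with bounded dimension and volume are birationally bounded \cite{HM}.
\end{proof}

The proof of Theorem \ref{C} rests on two propositions, one for $\chi\ge2$ and one for $\chi=1$.

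\begin{proposition}\label{big}
If $Z$ has canonical singularities, $\chi\ge2$ and $m\ge3$, then $P\ge m^g-n^g$.
\end{proposition}

\begin{proof}
Put
$$\theta=1-(n/m)^g,\qquad y=g/n,\qquad\eta=(n/m)^g\vol(Y)/g!,$$
and suppose that $P<\theta m^g$. Note that $\theta\le1-\exp(-y)$. By Proposition \ref{seed}, $\eta<\theta/y<1$.

Reduce modulo $p$. Let $\nu$ be the $\ZZ^k$-valued valuation given by the parameters $x_i-x_i(z)$, $1\le i\le k$, at a general closed point $z$. For $E\subset\KK$ and $r<p$, put
$$S(E,r)=\bigcup_{1\le j\le r}(j-1,j]\times\big(\nu(E_{(j)}\setminus0)+[0,1)^k\big)\subset\RR^g.$$
Its volume is $\sum_{1\le j\le r}\dim E_{(j)}$. Take $r=\lfloor p/m\rfloor$, so that $mr<p$. By Lemma \ref{frob} (2) and (4),
$$S(U,r)+\underbrace{S(V,r)+\dots+S(V,r)}_{n}\subset S(\Pi,p-1).$$

Divide all volumes by $p^gN$, and let $p\to\infty$ and then $d\to\infty$. In the limit, the volume of $S(U,r)$ is at least $1/m$, because the $U_{(j)}$ decrease. That of $S(V,r)$ is at least $2-\eta$, by Proposition \ref{tail}. That of $S(\Pi,p-1)$ is at most $P$. The omitted terms $j=0$ are negligible by Lemma \ref{frob} (3). The Brunn--Minkowski inequality and the inequality of the means give
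$$\theta m^g>P\ge\big(m^{-1/g}+n(2-\eta)^{1/g}\big)^g\ge m^g\,m^{-1/m}(2-\eta)^{n/m}.$$

Hence $(2-\eta)^n<m\theta^m\le m\theta^n$. Since $m^{1/n}\le\sqrt3<7/4$, we get
$$2<\theta\Big(\frac74+\frac1y\Big)\le(1-\exp(-y))\Big(\frac74+\frac1y\Big),$$
that is, $(4-y)\exp(y)>7y+4$. This is false for every $y>0$. For $y\le5/2$, the power series gives $(4-y)\exp(y)\le4+3y+y^2+y^3/6\le4+7y$. For $y\ge5/2$, the left side is at most $\exp(3)<21<7y+4$.
\end{proof}

\begin{proposition}\label{theta}
If $Z\subset A$ is a product of irreducible theta divisors $\Theta_i\subset A_i$, then $P\ge m^g-n^g$.
\end{proposition}

\begin{proof}
Let $k_i=\dim\Theta_i\ge1$. After a translation the $\Theta_i$ are symmetric. Take $H=\sum H_i$ with $H_i=3\Theta_i$, take $d$ divisible by $3$, and put $e=d^2/3$. Then $\Theta_{i,d}\in|eH_i|$. We rescale $T$ so that $s_\infty$ is a product of general sections of the $H_i$. The $\Theta_i$ are normal with rational, hence canonical, singularities \cite[Theorem 1]{EL}. So, after rescaling, $V$ contains the restriction of $H^0(A,eH)/s_\infty^e$.

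\smallskip\noindent\textbf{Step 1.} \emph{A valuation with a large residue field.}

For each $i$, take $k_i$ sections of $H_i$ with independent indeterminate coefficients. Extend scalars to the field $\Lambda$ generated by all these coefficients. The sections cut out a smooth curve $C_i\subset A_i$. They also cut out a closed point $\Gamma_i=C_i\cap\Theta_{i,d}$, of degree $\delta_i=eH_i^{k_i+1}$, whose Galois group is the symmetric group $\mathfrak S_{\delta_i}$.

Thus $\prod\Gamma_i$ is a smooth closed point of $Z_d$ over $\Lambda$. Its residue field $\Lambda'$ has degree $\delta=\prod\delta_i$, and our sections give $k$ regular parameters there, lying in $T\ot\Lambda$. For $J\in\ZZ^k$ put
$$\rho_E(J)=\delta^{-1}\dim_\Lambda(E\ot\Lambda)_J\in[0,1].$$

A subgroup of $\prod\mathfrak S_{\delta_i}$ which strictly contains $\prod\mathfrak S_{\delta_i-1}$ contains two distinct point stabilizers of some factor, and hence that whole factor. So a proper intermediate field of $\Lambda'/\Lambda$ has degree at most $\varepsilon\delta$, where $\varepsilon=1/\min\delta_i$ tends to $0$ as $d\to\infty$. By Lemma \ref{kneser},
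\begin{equation}\label{add}
\rho_{EE'}(J+J')\ge\min\{1,\ \rho_E(J)+\rho_{E'}(J')-\varepsilon\}
\end{equation}
whenever $\rho_E(J)$ and $\rho_{E'}(J')$ are positive.

Define $u(s)=\big(\frac\delta N\,\#\{J:\rho_U(J)>s\}\big)^{1/k}$. Define $v_d$ and $w$ in the same way from $V$ and $\Pi$. Then $\int_0^1u^k=\dim U/N\ge1$ and $\int_0^1w^k=\dim\Pi/N$. By \eqref{add}, \eqref{cube} and the Brunn--Minkowski inequality in $\RR^k$,
\begin{equation}\label{prof}
w(s+nt)\ge u(s)+n\,v_d(t+\varepsilon)
\end{equation}
whenever $s+nt<1$ and both terms on the right are positive.

\smallskip\noindent\textbf{Step 2.} \emph{The limit of $v_d$.}

Let $k_i<l<e$. The map $H^0(A_i,lH_i)\to H^0(C_i,lH_i)$ is onto, by the Koszul complex. Its target has dimension $(l-k_i/2)H_i^{k_i+1}$, and restricts injectively to $\Gamma_i$ for reasons of degree. Write $J=(J_i)$ with $J_i\in\ZZ_{\ge0}^{k_i}$, and take $l=e-|J_i|-1$ on the $i$-th factor. We find
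$$\rho_V(J)\ge\prod_i\Big(1-\frac{|J_i|+2k}{e}\Big)_+ .$$

We have $\delta e^k/N=\prod(k_i+1)!$, so counting lattice points gives
$$\liminf_{d\to\infty}v_d(t)\ge v_*(t),\qquad v_*(t)^k:=\mu\Big\{(r_i):\prod r_i>t\Big\}.$$
Here $\mu=\prod\mu_i$, and $\mu_i$ is the measure on $[0,1]$ with $\mu_i([t,1])=(k_i+1)(1-t)^{k_i}$. The function $v_*$ is continuous, non-increasing, and positive on $[0,1)$. We claim that
\begin{equation}\label{steep}
\int_0^1v_*^k=1,\qquad\int_t^1v_*^k=\int\Big(\prod r_i-t\Big)_+d\mu\le(1-t)^g.
\end{equation}

Since $\int(r_i-t)_+d\mu_i=(1-t)^{k_i+1}$, the first equality is clear, and so is the case of one factor. In general, let $r'$ be the product of the $r_i$ with $i>1$, let $\mu'$ be the product of their measures, and let $k'=k-k_1$. By induction,
$$\int(r_1r'-t)_+d\mu'\le r_1(1-t/r_1)_+^{k'+1}\le(r_1-t)_+(1-t)^{k'}.$$
Integrating in $r_1$ proves \eqref{steep}.

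\smallskip\noindent\textbf{Step 3.} \emph{Conclusion.}

Fix $0<\beta<1$. The $v_d$ are monotone and $v_*$ is continuous. So for $d\gg0$ we have
$$v_d(t+\varepsilon)\ge\beta v_*(t)\ge\beta v_*(t/\beta)\qquad(0\le t<\beta).$$
By \eqref{prof} and \eqref{steep}, Lemma \ref{slab} applies with $b=n\beta$ and $v(t)=b\,v_*(t/b)$. It gives $\dim\Pi/N\ge(n\beta+1)^g-(n\beta)^g$. Let $d\to\infty$ and then $\beta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The case $k=0$ is trivial, and $k=1$ is \eqref{curve}. The map $\alb_X(X)\to Z$ is smooth, so $Z$ is normal, or has canonical singularities, whenever $\alb_X(X)$ does.

Assume that $\chi\ge2$. If $m=2$, Theorem \ref{A} gives $P_2(X)\ge2^{k+1}$. If $k=2$, it gives $P_m(X)\ge4^{1-1/m}m^2$. This exceeds $3m^2-3m+1$: one checks $m\le4$ directly, and $4^{1-1/m}>3$ for $m\ge5$. The remaining case is Proposition \ref{big}.

Assume that $\chi=1$. Recall that $A=\Alb(Y)$ and $\dim A>k$. In each case $Z$ is a product of irreducible theta divisors, for the following reasons.

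A normal subvariety of an abelian variety whose desingularization has $\chi=1$ is such a product, by \cite[Theorem A]{JLT}.

If $A$ is simple, the loci $\{\alpha\in\Pic^0(Y):H^i(\omega_Y\ot\alpha)\ne0\}$ are finite for $i>0$, by the theorems of Green and Lazarsfeld. A variety of maximal Albanese dimension with this property, with $q>\dim$ and $\chi=1$, is mapped by its Albanese map birationally onto a theta divisor \cite[Proposition 3.1]{BLNP}.

If $k=2$, then $Y$ is a surface of general type with $p_g=q\ge3$. By \cite{Be,HP2,Pi} it is birational to a product of two curves of genus $2$, or to the symmetric square of a curve of genus $3$, or else it has $q=3$ and a pencil of genus $2$. In the last case $Z$ would be the preimage of a curve in a two-dimensional quotient of $A$, and so would not be of general type. In the first two cases $Z$ is a product of theta divisors.

Proposition \ref{theta} now completes the proof.
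\end{proof}

\end{document}
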